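\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\A}{\mathcal A}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf\boldmath Sharp Bounds on T Asymmetries in Four-Body $D$ Decays}

\vspace{8mm}
{\bf Abstract}
\end{center}

\noindent
A small CP impurity in the $K_L$ produces a 14\% T odd asymmetry in $K_L\to\pi^+\pi^-e^+e^-$.
Bigi and Paul estimated that New Dynamics could produce 2\%, and possibly 10\%, in
$D_L\to h^+h^-l^+l^-$. We replace this model estimate by bounds that hold for all hadronic
amplitudes and to all orders in mixing. Every CP violating T odd asymmetry obeys
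$|a_T|\le\kappa(\mu+d)/(1+\mu d)$, and the bound is sharp. Here $\kappa\le1/\pi$ for a lepton
pair from a virtual photon, $d$ measures CP violation in decay, and $\mu$ depends only on the
sample of mesons. We obtain $\mu$ in closed form for flavour-summed, flavour-tagged and CP-tagged
samples. For $d=0$ the time-integrated asymmetry in CP-tagged $\psi(3770)$ decays is below
$1.9\times10^{-3}$, whatever the mixing phases. In flavour-summed samples current data limit it to
$1.4\times10^{-4}$. Percent-level effects of mixing remain possible in other samples, but only where
the rate is strongly suppressed: no choice of tag or binning gives a $3\sigma$ counting asymmetry
in $h^+h^-l^+l^-$ with fewer than about $10^{13}$ mesons. An asymmetry above these ceilings
establishes direct CP violation and bounds its size from below. With $\kappa=1$ the results cover
hadronic four-body decays.

\tableofcontents

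\section{Introduction}

In $K_L\to\pi^+\pi^-e^+e^-$ the CP violating bremsstrahlung amplitude is comparable to the CP
conserving M1 amplitude. Their interference turns a CP impurity of $2\times10^{-3}$ into an
asymmetry of 14\% in the angle $\Phi$ between the two decay planes \cite{SW}. A small parameter can
thus be compensated by a large ratio of hadronic amplitudes.

Bigi and Paul \cite{BP} asked how far this mechanism carries over to charm. They considered a pure
$D_L$, to be selected from correlated pairs at threshold, and modelled $D_L\to h^+h^-l^+l^-$ by
bremsstrahlung, M1, E1 and charge radius terms. With New Dynamics (ND) in mixing they found
asymmetries up to 2\%, or about 10\% for a smaller charge radius term. They stressed that the
hadronic inputs were poorly known.

Later work has concentrated on CP violation in decay. Cappiello, Cat\`a and D'Ambrosio \cite{CCD}
included resonances and found 1--8\% for reference values of a new weak phase. De Boer and Hiller
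\cite{dBH} organised the angular distribution into null tests, which LHCb has measured
\cite{LHCbang}. They set time-dependent effects aside because the width difference is small.
Charles {\it et al.} \cite{Charles} studied correlated pairs and noted that a signal there could
not by itself be assigned to mixing or to decay. Formulae for the time dependence are known
\cite{Xing,FD,GR,DGV,KS}, but they contain the unknown hadronic amplitudes. The kaon example shows
why these matter: the smallness of mixing does not by itself limit an asymmetry.

Here we maximise over the amplitudes exactly. This decides for which samples mixing can be
amplified, and gives the optimal ceiling where it cannot. We know of no earlier bound of this kind.

We derive the general bound in Sect.~\ref{GEN} and describe the time evolution in Sect.~\ref{TIME}.
Single mesons are treated in Sect.~\ref{SINGLE}, and correlated pairs and the $D_L$ in
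Sect.~\ref{PAIR}. In Sect.~\ref{RATE} we bound the statistical significance for any tag. Numerical
results follow in Sect.~\ref{NUM}, comments on hadronic modes and on ND in Sect.~\ref{ND}, and a
summary in Sect.~\ref{SUM}.

\section{General Comments on T Asymmetries in Four-Body Decays}
\label{GEN}

\subsection{Observables}

We use the basis
\beq
D_+=\frac{D^0+\bar D^0}{\sqrt2}\,,\qquad D_-=i\,\frac{D^0-\bar D^0}{\sqrt2}\,,
\eeq
in which CP acts as the Pauli matrix $\sigma_3$. A sample of mesons is described by a positive
$2\times2$ matrix $\rho$, which includes the integral over the accepted decay times.

Select a parity symmetric region $\Omega$ of final states. The decay amplitudes form a linear map
$\A$ from meson states to wave functions on $\Omega$. We normalise it so that $\|\A\psi\|^2$ is the
partial width divided by the average total width. Let $w$ be a real weight, $|w|\le1$, that changes
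sign when all momenta are reversed, and let $W$ denote multiplication by $w$. The choice in
\cite{SW,BP} is $w=\sgn\sin2\Phi$. We compare the average of $w$ with that in the CP conjugate
experiment:
\beq
A_T=\frac{\tr(W\A\rho\A^\dagger)}{\tr(\A\rho\A^\dagger)}\,,\qquad
\bar A_T=\frac{\tr(W\bar\A\bar\rho\bar\A^\dagger)}{\tr(\bar\A\bar\rho\bar\A^\dagger)}\,,\qquad
a_T=\frac{A_T-\bar A_T}2\,.
\eeq
The barred quantities have been mapped back by CP. Thus $\bar\rho=\sigma_3\rho'\sigma_3$ if $\rho'$
is the conjugate sample, and ``no direct CP violation'' means $\bar\A=\A$.

We call a measurement {\em self-conjugate} if it uses a single sample, CP maps $\Omega$ to itself,
and CP reverses $w$. Then
\beq
\bar\rho=\sigma_3\rho\sigma_3\,,\qquad \bar\A=({\rm CP})\,\A\,\sigma_3\,,\qquad a_T=A_T\,.
\label{selfc}
\eeq
The asymmetry $A^D_{\rm T}$ of \cite{BP} is of this type.

We assume CPT invariance. We also assume that production and detection asymmetries have been
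corrected for, and that the acceptance in decay time does not depend on the position in $\Omega$.

\subsection{The Analysing Power of a Lepton Pair}

Let $\kappa$ be the supremum of $|\langle f|W|f\rangle|$ over the normalised wave functions $f$ that
the decay can produce. Always $\kappa\le1$. Suppose that a lepton pair comes from one virtual photon
and that its direction is integrated without cuts. Then every T odd weight has
\beq
\kappa\le\frac2\pi\,\frac{\beta^2}{3-\beta^2}\le\frac1\pi\,,
\label{kappa}
\eeq
where $\beta$ is the largest lepton velocity in the pair's rest frame allowed in $\Omega$.

To see this, fix the hadronic variables and work in that frame. Take $z$ along the dihadron momentum
and $y$ normal to the hadron plane. For a hadronic current $\vec H$ and lepton direction $\hat n$,
the spin-summed rate is proportional to
\beq
|\vec H|^2-\beta^2|\hat n\cdot\vec H|^2\,,
\label{lept}
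\eeq
with angular average $(1-\beta^2/3)|\vec H|^2$. A T odd weight is odd in $n_y$. The odd part of
Eq.~(\ref{lept}) is $-2\beta^2n_y\,\hat n\cdot\vec b$, where $\vec b=\re[H_y^*(H_x,0,H_z)]$ and
$|\vec b|\le|\vec H|^2/2$. The angular average of $|n_xn_y|$ is $2/(3\pi)$, which gives
Eq.~(\ref{kappa}). The first inequality is saturated by $w=\sgn\sin2\Phi$ and
$\vec H\propto(1,\pm1,0)$. The massless limit agrees with the formulae of \cite{GR}.

For this $w$ the limit $1/\pi$ survives the addition of an axial lepton current. Its rate is
$\beta^2(|\vec H'|^2-|\hat n\cdot\vec H'|^2)$ plus a positive isotropic term. Its interference with
the vector current is odd in $\hat n$ and drops out.

\subsection{An Addition Law for Direct and Indirect CP Violation}

Let $\rho$ and $\bar\rho$ be positive definite. One congruence diagonalises both. After rescaling
and rotating the basis we can therefore write
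\beq
\rho\propto L(1+\mu\sigma_1)L^\dagger\,,\qquad \bar\rho\propto L(1-\mu\sigma_1)L^\dagger\,,
\qquad 0\le\mu<1\,,
\label{normal}
\eeq
with $L$ invertible. The eigenvalues of $\rho^{-1}\bar\rho$ have the ratio $[(1+\mu)/(1-\mu)]^2$, so
\beq
\frac{\mu^2}{1-\mu^2}=\frac{\tr(\rho^{-1}\bar\rho)}{4\sqrt{\det(\rho^{-1}\bar\rho)}}-\frac12\,.
\label{mugen}
\eeq
For a self-conjugate measurement $L$ can be taken diagonal, and
\beq
\mu=\frac{|\rho_{+-}|}{\sqrt{\rho_{++}\rho_{--}}}\,.
\label{muself}
\eeq

Let $a_T^0$ be the asymmetry obtained when both $\rho$ and $\bar\rho$ are replaced by the same matrix
$\rho_*=LL^\dagger$. It arises from direct CP violation alone. Using Hilbert--Schmidt norms, we
measure the latter by
\beq
r=\frac{\|(\A-\bar\A)L\|}{\|(\A+\bar\A)L\|}\,,\qquad d=\frac{2r}{1+r^2}\,.
\eeq
For arbitrary decay amplitudes, and with $a=a^0_T/\kappa$, we find
\beq
\frac{a-\mu}{1-\mu a}\le\frac{a_T}\kappa\le\frac{a+\mu}{1+\mu a}\,,\qquad |a|\le d\,,
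\label{twosided}
\eeq
and consequently
\beq
\boxed{\;|a_T|\le\kappa\,\frac{\mu+d}{1+\mu d}\;}
\label{main}
\eeq
The right-hand side is the supremum of $|a_T|$ over all amplitudes with the given $r$. In particular,
the largest asymmetry that can arise without direct CP violation is $\kappa\mu$.

In mathematical terms $\mu=\tanh(\Delta/4)$, where $\Delta$ is Hilbert's projective distance between
$\rho$ and $\bar\rho$. Its use to bound the distinguishability of states comes from
\cite{Birkhoff,RKW}, and the case $d=0$ of the inequality is an instance of that method. The
following three steps give a complete derivation.

\medskip\noindent{\bf (i) The sample.}
The quantities $n_\pm=\tr[(1\pm W/\kappa)\A\rho\A^\dagger]$ are non-negative and increase with $\rho$
in the matrix order. They give $A_T/\kappa=(n_+-n_-)/(n_++n_-)$. By Eq.~(\ref{normal}), a suitably
normalised $\rho$ lies between $(1-\mu)\rho_*$ and $(1+\mu)\rho_*$. Hence $n_+/n_-$ is at most
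$(1+\mu)/(1-\mu)$ times its value for $\rho_*$. Let $\alpha$ and $\bar\alpha$ be the values of
$A_T/\kappa$ and $\bar A_T/\kappa$ for $\rho_*$. Applying the argument to both experiments gives
\beq
A_T/\kappa\le F(\alpha)\,,\qquad -\bar A_T/\kappa\le F(-\bar\alpha)\,,\qquad
F(\alpha)=\frac{\alpha+\mu}{1+\mu\alpha}\,.
\eeq
The function $F$ is increasing and concave on $[-1,1]$. Averaging the two inequalities yields
$a_T/\kappa\le F(a)$. The lower bound follows from $W\to-W$.

\medskip\noindent{\bf (ii) The decay.}
Let $\vartheta$ be the angle between two vectors $u+v$ and $u-v$. The difference of their normalised
projectors has eigenvalues $\pm\sin\vartheta$, where
\beq
\sin^2\vartheta=\frac{4\left(\|u\|^2\|v\|^2-|\langle u|v\rangle|^2\right)}
{(\|u\|^2+\|v\|^2)^2-4(\re\langle u|v\rangle)^2}
\le\frac{4\|u\|^2\|v\|^2}{(\|u\|^2+\|v\|^2)^2}\,.
\eeq
The normalised expectation values of $W$ therefore obey
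\beq
\frac12\left|\langle W\rangle_{u+v}-\langle W\rangle_{u-v}\right|
\le\kappa\,\frac{2\|u\|\,\|v\|}{\|u\|^2+\|v\|^2}\,.
\label{uv}
\eeq
Taking $u+v=\A L$ and $u-v=\bar\A L$ gives $|a|\le d$. This proves Eqs.~(\ref{twosided}) and
(\ref{main}).

\medskip\noindent{\bf (iii) Sharpness.}
Take orthonormal wave functions $e_\pm$ on which $W$ is ${\rm diag}(\kappa,-\kappa)$, to any desired
accuracy. For a lepton pair they are the two polarisations $\vec H\propto(1,\mp1,0)$ with a P wave
dihadron, concentrated at the largest $\beta$. Let $|\pm\rangle$ be the eigenvectors of $\sigma_1$,
and set
\beq
\A L=(1+r)\,e_+\langle+|+(1-r)\,e_-\langle-|\,,\qquad
\bar\A L=(1-r)\,e_+\langle+|+(1+r)\,e_-\langle-|\,.
\eeq
Then $n_\pm\propto(1\pm d)(1\pm\mu)$ and $\bar A_T=-A_T$, so Eq.~(\ref{main}) is saturated. In the
self-conjugate case we choose $e_-=({\rm CP})e_+$. Equation~(\ref{selfc}) then holds, because
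$\sigma_3$ commutes with $L$ and exchanges $|\pm\rangle$. The overall size of $\A$ is free, so the
example is compatible with any small branching fraction.

\medskip
The amplification can be displayed explicitly for a self-conjugate measurement with $d=0$. The wave
functions $\A D_\pm$ then have opposite CP, so they are orthogonal and $W$ only connects one to the
other. With $R=\|\A D_+\|^2/\|\A D_-\|^2$ it follows that
\beq
|A_T|\le\kappa\,\frac{2|\rho_{+-}|\sqrt R}{\rho_{--}+R\,\rho_{++}}\,.
\label{withR}
\eeq
This grows like $\sqrt R$ and peaks at the value $\kappa\mu$ when $R=\rho_{--}/\rho_{++}$.

\section{\boldmath Time Evolution of Neutral $D$ Samples}
\label{TIME}

We measure time in average lifetimes. The traceless part $K$ of the effective Hamiltonian has the
flavour matrix elements \cite{KS}
\beq
H_{12}=\tfrac12\left(x_{12}e^{i\phi_M}-iy_{12}e^{i\phi_\Gamma}\right),\qquad
H_{21}=\tfrac12\left(x_{12}e^{-i\phi_M}-iy_{12}e^{-i\phi_\Gamma}\right).
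\eeq
The phases refer to the convention in which the leading decay amplitudes conserve CP, and
$\phi_{12}=\phi_M-\phi_\Gamma$. In the basis $D_\pm$,
\beq
K=\tfrac12(\xi\sigma_3+\zeta\sigma_1)\,,\qquad
\xi=x_{12}\cos\phi_M-iy_{12}\cos\phi_\Gamma\,,\qquad
\zeta=x_{12}\sin\phi_M-iy_{12}\sin\phi_\Gamma\,.
\eeq
CP reverses the sign of $\zeta$. The eigenvalues are $\pm z/2$, with $z=x-iy$ and
$z^2=\xi^2+\zeta^2$. We shall use
\beq
x^2-y^2=x_{12}^2-y_{12}^2\,,\qquad xy=x_{12}y_{12}\cos\phi_{12}\,,\qquad
|\xi|^2+|\zeta|^2=x_{12}^2+y_{12}^2\,.
\eeq
Apart from the common exponential, the evolution operator is
\beq
V(\tau)=e^{-iK\tau}=c-2isK\,,\qquad c=\cos\frac{z\tau}2\,,\qquad s=\frac1z\sin\frac{z\tau}2\,.
\eeq

All samples considered below have the form
\beq
\rho=\int d\nu(\tau)\,V(\tau)\rho_0V(\tau)^\dagger\,,\qquad \tr\rho_0=1\,.
\label{sample}
\eeq
\begin{itemize}
\item For single mesons $\tau\ge0$ is the decay time and $d\nu=e^{-\tau}d\tau$.
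\item The C even and C odd pairs $\Psi_\pm\propto D^0\bar D^0\pm\bar D^0D^0$ satisfy
$(K\otimes1)\Psi_\pm=\pm(1\otimes K)\Psi_\pm$. Their evolution is therefore that of the second meson
over the time $\tau=t_2\pm t_1$, as is well known \cite{Xing}. The tag decay of the first meson fixes
$\rho_0$. One has $d\nu=\tau e^{-\tau}d\tau$ with $\tau\ge0$ for C even pairs, and
$d\nu=\frac12e^{-|\tau|}d\tau$ for C odd pairs.
\end{itemize}
Cuts on decay times reduce $d\nu$. Except in Sect.~\ref{SAME} we take the tag decay to conserve CP.
Then $\bar\rho$ is Eq.~(\ref{sample}) with the same $\rho_0$ and $\zeta\to-\zeta$. If the tag
selection is its own CP conjugate, $\rho_0$ commutes with $\sigma_3$ and is diagonal.

Only three integrals occur:
\beq
I_c=\int d\nu\,|c|^2\,,\qquad I_s=\int d\nu\,|s|^2\,,\qquad J=\int d\nu\,c^*s\,.
\eeq
Their integrands are $\frac12(\cosh y\tau+\cos x\tau)$, $(\cosh y\tau-\cos x\tau)/(2|z|^2)$ and
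$(\sin x\tau-i\sinh y\tau)/(2z)$. For single mesons without cuts,
\beq
I_s=\frac1{2(1+x^2)(1-y^2)}\,,\qquad G\equiv\frac{I_c}{I_s}=2+x^2-y^2\,,\qquad J=(1-ixy)I_s\,.
\label{moments}
\eeq
C odd pairs have the same $I_c$ and $I_s$, but $J=0$. C even pairs have $I_c\simeq1$, $J\simeq1$
and $I_s\simeq3/2$.

\section{\boldmath $D^0\to h^+h^-l^+l^-$ vs.\ $\bar D^0\to h^+h^-l^+l^-$}
\label{SINGLE}

\subsection{Flavour-Summed Samples}

An equal mixture of $D^0$ and $\bar D^0$ gives a self-conjugate measurement in any CP symmetric
region. Its asymmetry can also be recovered from tagged data as
$a_T+\frac12A_{\rm CP}(A_T+\bar A_T)$, where $A_{\rm CP}$ is the rate asymmetry in that region.

Here $2\rho=I_c+4I_sKK^\dagger-2iJK+2iJ^*K^\dagger$, and
$4KK^\dagger=x_{12}^2+y_{12}^2+2x_{12}y_{12}\sin\phi_{12}\,\sigma_2$. Equation~(\ref{moments}) gives
\beq
\rho/I_s=1+x_{12}^2-y_{12}(g_3\sigma_3+g_1\sigma_1)+x_{12}y_{12}\sin\phi_{12}\,\sigma_2\,,
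\eeq
with real $g_1,g_3$ defined by $g_3+ig_1=e^{i\phi_\Gamma}+x_{12}^2\cos\phi_{12}\,e^{i\phi_M}$.
From Eq.~(\ref{muself}) we obtain the exact result
\beq
\boxed{\;\mu_{\rm sum}^2=y_{12}^2\,\frac{g_1^2+x_{12}^2\sin^2\phi_{12}}{(1+x_{12}^2)^2-y_{12}^2g_3^2}\;}
\label{musum}
\eeq
For small mixing, $\mu_{\rm sum}\simeq y_{12}(\sin^2\phi_\Gamma+x_{12}^2\sin^2\phi_{12})^{1/2}$.
It is familiar from $B_s$ decays that untagged rates probe $\Gamma_{12}$ at first order
\cite{FD,GR}. Equation~(\ref{musum}) shows that no hadronic amplitude can amplify this effect. Two
consequences are exact:
\begin{itemize}
\item For all phases $\mu_{\rm sum}\le y_{12}$. This follows from
$g_1^2+g_3^2+x_{12}^2\sin^2\phi_{12}=(1+x_{12}^2)(1+x_{12}^2\cos^2\phi_{12})\le(1+x_{12}^2)^2$.
\item If CP is violated only in $M_{12}$, so that $\phi_\Gamma=0$, then
$\mu_{\rm sum}\le x_{12}y_{12}|\sin\phi_M|/\sqrt{1-y_{12}^2}$. In this case the numerator of the
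fraction is $x_{12}^2g_3\sin^2\phi_M$, with $g_3\le1+x_{12}^2$.
\end{itemize}

\subsection{Cuts on the Decay Time}

A $K_L$ beam is made by waiting. For a flavour-summed sample with any acceptance, waiting achieves
at most
\beq
\mu\le|\sin\phi_\Gamma|\,\langle\sinh y_{12}\tau\rangle
+\frac{x_{12}}{y_{12}}\,|\sin\phi_{12}|\,\langle\cosh y_{12}\tau-1\rangle\,,
\label{wait}
\eeq
where the brackets denote averages over the normalised $d\nu$.

To prove this, write $VV^\dagger=v_0+\vec v\cdot\vec\sigma$ and
$K=\frac12(\vec m-i\vec\gamma)\cdot\vec\sigma$. The vectors $\vec m$ and $\vec\gamma$ have lengths
$x_{12}$ and $y_{12}$. They lie in the 1--3 plane at angles $\phi_M$ and $\phi_\Gamma$ to the third
axis. The equation of motion and $\det V=1$ give
\beq
\frac{d\vec v}{d\tau}=\vec m\times\vec v-v_0\vec\gamma\,,\qquad v_0^2=1+|\vec v|^2\,,\qquad
\vec v(0)=0\,.
\eeq
Thus $d|\vec v|/d\tau\le y_{12}\sqrt{1+|\vec v|^2}$, and $|\vec v|\le\sinh y_{12}\tau$. The part
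$\vec v_\perp$ orthogonal to $\vec\gamma$ obeys
$d|\vec v_\perp|/d\tau\le x_{12}|\sin\phi_{12}|\,|\vec v|$. The off-diagonal element of $VV^\dagger$
has modulus at most $|\sin\phi_\Gamma|\,|\vec v|+|\vec v_\perp|$, whose average is bounded by the
right-hand side of Eq.~(\ref{wait}). The product of the diagonal elements is at least
$\det VV^\dagger=1$. By the Cauchy--Schwarz inequality the same holds for the product of their
averages. Equation~(\ref{muself}) completes the proof.

\subsection{Flavour-Tagged Samples}

Now compare $D^0\to\Omega$ with $\bar D^0\to\bar\Omega$, where the two regions are disjoint. They may
be two phase space bins, or the modes $K^\pm\pi^\mp l^+l^-$. Since
$VD^0=cD^0-2isH_{21}\bar D^0$, we have $\bar\rho=\Lambda\rho\Lambda^\dagger$ in the flavour basis,
with
\beq
\Lambda={\rm diag}(1,\lambda)\,,\qquad \lambda=H_{12}/H_{21}=|p/q|^2e^{-2i\phi}\,.
\eeq
Put $\chi^2=|J|^2/(I_cI_s)$. Then $\det(\rho^{-1}\bar\rho)=|\lambda|^2$ and
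$\tr(\rho^{-1}\bar\rho)=(1+|\lambda|^2-2\chi^2\re\lambda)/(1-\chi^2)$. Equation~(\ref{mugen}) gives
\beq
\boxed{\;\frac{\mu_{\rm flav}^2}{1-\mu_{\rm flav}^2}
=\frac{\frac14\left(|q/p|-|p/q|\right)^2+\chi^2\sin^2\phi}{1-\chi^2}\;}
\label{muflav}
\eeq
Without time cuts $\chi^2=(1+x^2y^2)/G\simeq1/2$. The numerator is at most
$\frac14|q/p-p/q|^2=|\zeta/z|^2$.

Unlike $\mu_{\rm sum}$, this ceiling is {\em not} suppressed by $x$ or $y$. It is of the order of the
CP impurity of the mass eigenstates. The smallness of the width difference therefore does not
protect local flavour-tagged asymmetries. We show in Sect.~\ref{RATE} that they can be large only
where the rate is small.

\section{\boldmath On $e^+e^-\to D^0\bar D^0$ and $D_L\to h^+h^-l^+l^-$}
\label{PAIR}

\subsection{\boldmath A CP Tag Does Not Prepare a $D_L$}

The long-lived eigenstate is $D_L\propto D_-+\epsilon D_+$, with $\epsilon=-\zeta/(\xi+z)$.
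For this state Eq.~(\ref{withR}) reads
\beq
|A_T(D_L)|\le\kappa\,\frac{2|\epsilon|\sqrt R}{1+|\epsilon|^2R}\le\kappa\,.
\label{DL}
\eeq
A pure state is fully coherent, $\mu=1$, and so it admits the amplification used in \cite{SW,BP}.

The sample produced at the $\psi(3770)$ is different. Take any self-conjugate tag selection, so that
$\rho_0={\rm diag}(p_+,p_-)$, and integrate over decay times. Because $J=0$, we have
$\rho/I_s=G\rho_0+4K\rho_0K^\dagger$, or
\beq
\rho_{\pm\pm}/I_s=p_\pm(G+|\xi|^2)+p_\mp|\zeta|^2\,,\qquad
\rho_{+-}/I_s=p_+\xi\zeta^*-p_-\xi^*\zeta\,.
\eeq
It follows that
\beq
\mu_{\rm odd}^2=\frac{|p_+\xi\zeta^*-p_-\xi^*\zeta|^2}
{(G+|\xi|^2)|\zeta|^2+p_+p_-(G+|\xi|^2-|\zeta|^2)^2}\,,
\eeq
and hence
\beq
\boxed{\;\mu_{\rm odd}^2\le\frac{|\xi|^2}{G+|\xi|^2}\le\frac{x_{12}^2+y_{12}^2}{2(1+x_{12}^2)}\;}
\label{muodd}
\eeq
The first inequality is an equality for a pure CP tag and any $\zeta\ne0$. The last expression
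contains no CP violating phase. Thus the ceiling holds for arbitrary ND in mixing, and no
self-conjugate selection of tags can raise it.

The reason is a loss of coherence. The wrong-CP amplitude $-is\zeta$ is odd in $t_2-t_1$, while the
leading right-CP amplitude $c$ is even. Their interference cancels in the time integral, but the
wrong-CP rate remains in the denominator.

For a CP even tag, $p_-=1$, Eq.~(\ref{withR}) becomes
\beq
|A_T|\le\kappa\,\frac{2|\xi\zeta|\sqrt R}{G+|\xi|^2+R|\zeta|^2}\,.
\label{oddR}
\eeq
For small $|\epsilon|$ and $|\epsilon|^2R\ll1$ this is smaller than Eq.~(\ref{DL}) by the factor
$x^2+y^2\simeq6\times10^{-5}$.

The cancellation does not occur for C even pairs, or if the order of the two decays is measured. A
pure CP tag then has $\mu\simeq|J|/\sqrt{I_cI_s}$, which is $\sqrt{2/3}$ and $\sqrt{1/2}$
respectively. These samples are limited by Sect.~\ref{RATE} instead.

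\subsection{\boldmath A Note on Direct CP Violation in $D\to h^+h^-$}
\label{SAME}

In \cite{BP} the bremsstrahlung amplitude may also contain direct CP violation. By Low's theorem
\cite{Low} it is proportional to the two-body amplitude
$\ell_h=\langle D_+|+\epsilon_h\langle D_-|$, where $\epsilon_h$ is now an arbitrary complex number.
For a meson state $\psi$, consider the currents
\beq
H_x=E\,\ell_h\psi\,,\qquad H_y=M\langle D_-|\psi\rangle\,,\qquad H_z\ \text{arbitrary}\,,
\eeq
with arbitrary kinematic functions $E$ and $M$. This covers bremsstrahlung, an E1 term with the same
flavour structure, a CP conserving M1 term and the charge radius term.

Tag a C odd pair with the same $h^+h^-$. The partner is $\psi=D_--\epsilon_hD_+$, and
$\ell_h\psi=0$. This is the equal-time zero familiar from kaon pairs. After evolution,
\beq
\ell_hV\psi=-2is\,\ell_hK\psi\,,\qquad \langle D_-|V\psi\rangle=c+is\xi'\,,\qquad
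\xi'=\xi+\epsilon_h\zeta\,.
\eeq
Since $J=0$, the normalised overlap of these two functions of $\tau$ has modulus
$|\xi'|/\sqrt{G+|\xi'|^2}$. For $w=\sgn\sin2\Phi$ the numerator of $A_T$ contains only
$2\re H_xH_y^*$, while the denominator contains $|H_x|^2+|H_y|^2+|H_z|^2$. Therefore
\beq
|A_T|\le\kappa\,\frac{|\xi'|}{\sqrt{G+|\xi'|^2}}\,.
\label{same}
\eeq
Even large direct CP violation in $D\to h^+h^-$ hardly changes the ceiling in
$[h^+h^-][h^+h^-l^+l^-]$. The situation differs if a $K^+K^-$ tag is used for $\pi^+\pi^-l^+l^-$.
Bremsstrahlung then survives at equal times, in proportion to $\epsilon_{\pi}-\epsilon_{K}$, and
probes the difference in direct CP violation between the two channels.

\section{The Cost of an Enhancement}
\label{RATE}

Assume no direct CP violation, and let $\rho_0$ and $d\nu$ be arbitrary. Write the amplitudes
$\A V(\tau)\rho_0^{1/2}$ of the experiment and its conjugate as $u+v$ and $u-v$, including the
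integral over $d\nu$ in the norm. Then $v=-is\zeta\A\sigma_1\rho_0^{1/2}$, and
\beq
\|v\|^2=I_s|\zeta|^2B'\,,\qquad
B'=\tr(\A\sigma_1\rho_0\sigma_1\A^\dagger)\le\tr(\A^\dagger\A)=2B\,.
\eeq
Here $B$ is the branching fraction into $\Omega$, averaged over $D^0$ and $\bar D^0$. The probability
that a meson of the sample is counted, averaged over the two experiments, is $n=\|u\|^2+\|v\|^2$.
Equation~(\ref{uv}) gives
\beq
|a_T|\le2\kappa|\zeta|\sqrt{I_sB'/n}\,.
\label{supp}
\eeq
With $N_0$ mesons in total and $N=N_0n$ counted events, this implies
\beq
\boxed{\;Na_T^2\le8\kappa^2I_s|\zeta|^2\,N_0B\;}
\label{sig}
\eeq

For a counting asymmetry, $w=\pm1$, the variance of $a_T$ is at least $(1-\kappa^2)/N$. The squared
expected significance is therefore at most $Na_T^2/(1-\kappa^2)$. The right-hand side of
Eq.~(\ref{sig}) is additive over disjoint regions through $B$, over time bins through $I_s$, and
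over tags through $N_0$. Hence the bound also holds for the sum over any binning, including bins of
soft photons where $R$ is very large.

\section{Numerical Results}
\label{NUM}

The latest LHCb combination \cite{LHCb26} gives
\beq
x_{12}=(4.2^{+0.4}_{-0.5})\times10^{-3},\quad y_{12}=(6.18^{+0.17}_{-0.18})\times10^{-3},\quad
\phi_M=4^{+11}_{-10}\ {\rm mrad},\quad \phi_\Gamma=19^{+23}_{-24}\ {\rm mrad}.
\eeq
We let each parameter vary by twice its quoted error. This is a parameter range and not a joint
confidence region. Within it,
\beq
\sqrt{x_{12}^2+y_{12}^2}\le8.22\times10^{-3}\,,\qquad |\zeta|\le4.44\times10^{-4}\,,\qquad
|\phi_{12}|\le0.081\,,\qquad |\zeta/z|\le0.060\,.
\eeq
The last number follows from $|z|^2\ge(x_{12}^2+y_{12}^2)|\cos\phi_{12}|$.
Table~\ref{tab} lists the resulting ceilings. For muons they can be lowered further with
Eq.~(\ref{kappa}).

\begin{table}[h]
\centering
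\begin{tabular}{llcc}
\hline
Sample & Mixing phases & $\mu\le$ & $|a_T|\le$\\
\hline
Flavour-summed & measured range & $4.3\times10^{-4}$ & $1.4\times10^{-4}$\\
Flavour-summed & $|\phi_\Gamma|\le5$ mrad, any $\phi_M$ & $4.7\times10^{-5}$ & $1.5\times10^{-5}$\\
Flavour-summed & arbitrary & $6.6\times10^{-3}$ & $2.1\times10^{-3}$\\
C odd pair, self-conjugate tag & arbitrary & $5.9\times10^{-3}$ & $1.9\times10^{-3}$\\
Flavour-tagged, any region & measured range & $0.085$ & $2.7\times10^{-2}$\\
\hline
\end{tabular}
\caption{Ceilings on time-integrated asymmetries without direct CP violation, from
Eqs.~(\ref{musum}), (\ref{muflav}) and (\ref{muodd}). The last column is for $\kappa=1/\pi$. The
column $\mu$ is the ceiling for hadronic final states.}
\label{tab}
\end{table}

\begin{itemize}
\item {\bf Threshold production.} The ceiling $1.9\times10^{-3}$ is 10 to 50 times below the
estimates of \cite{BP}. The gain does not come from newer data: the central values of $x$ and $y$
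used there give $2.2\times10^{-3}$. With direct CP violation in $D\to h^+h^-$ as in
Sect.~\ref{SAME}, Eq.~(\ref{same}) gives $2.0\times10^{-3}$ for any $|\epsilon_h|\le1$.

\item {\bf Moderate amplitude ratios.} Equation~(\ref{oddR}) gives
$|A_T|\le1.2\times10^{-6}\sqrt R$. In the model of \cite{CCD} the ratio of electric to magnetic rates
in $h^+h^-l^+l^-$ lies between 10 and 130. For such $R$ the asymmetry is below $1.4\times10^{-5}$.

\item {\bf Late decays.} For $\tau\le100$, Eq.~(\ref{wait}) gives $|A_T|<1.9\%$. A flavour-summed
sample can reach 2\% only with decays beyond a hundred lifetimes.

\item {\bf Flavour tags.} Here $B'$ is the branching fraction of $\bar D^0\to\Omega$, and
Eq.~(\ref{supp}) gives $|a_T|\le2.0\times10^{-4}\sqrt{B'/n}$. In a CP symmetric region
$B'/n\simeq1$. For $D^0\to K^+\pi^-l^+l^-$ with $B'/n\le400$ the limit is $4\times10^{-3}$.

\item {\bf Any tag.} For single mesons and C odd pairs, Eq.~(\ref{sig}) gives
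$Na_T^2\le8\times10^{-8}N_0B$. A 2\% asymmetry thus requires $n/B\le2\times10^{-4}$, and a $3\sigma$
effect requires $N_0B\gtrsim10^8$. For $B\le2\times10^{-6}$ \cite{CCD} this means at least
$5\times10^{13}$ mesons, or one third of that number for C even pairs.
\end{itemize}

\section{\boldmath Comments on $D\to h_1h_2h_3h_4$ and on New Dynamics}
\label{ND}

Lepton pairs entered the general bounds only through $\kappa$. With $\kappa=1$ those bounds apply to
hadronic modes such as $K^+K^-\pi^+\pi^-$. The time-integrated, flavour-summed triple product
asymmetry from mixing is below $4.3\times10^{-4}$ in every CP symmetric region. This holds however
small the region is and whichever resonances interfere in it.

In Little Higgs models with T parity, the main example of \cite{BP}, the new phases enter $M_{12}$
and leave the decay amplitudes nearly unchanged. The phase $\phi_\Gamma$ then keeps its Standard Model
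size, estimated at up to 5 mrad \cite{KS,LHCb26}, and the second row of Table~\ref{tab} applies.
Mixing in these models contributes at most $1.5\times10^{-5}$ to the flavour-summed asymmetry, even if
$\phi_M$ is maximal.

Models with extra Higgs doublets can also violate CP in decay. For them Eq.~(\ref{main}) can be
inverted. A measurement with $|a_T|>\kappa\mu$ implies
\beq
\frac{2r}{1+r^2}\ge\frac{|a_T|-\kappa\mu}{\kappa-\mu|a_T|}\,,
\eeq
without any assumption on strong phases or form factors. A flavour-summed asymmetry of 1\% in
$h^+h^-l^+l^-$ would require a CP violating amplitude of at least 1.5\% of the CP conserving one. In
the Standard Model $r$ is about $6.5\times10^{-4}$ times the ratio of the $\Delta U=0$ and
$\Delta U=1$ amplitudes \cite{LHCb26}, so that ratio would have to exceed 20. We do not calculate $r$,
which remains a hadronic problem.

\section{Summary}
\label{SUM}

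The largest T odd CP asymmetry allowed in a neutral $D$ decay is $\kappa(\mu+d)/(1+\mu d)$. The
parameter $\mu$ decides whether CP violation in mixing can be amplified as in
$K_L\to\pi^+\pi^-e^+e^-$. It equals one for a pure $D_L$. For time-integrated samples it is at most
$y_{12}$ if they are flavour-summed, and at most $[(x_{12}^2+y_{12}^2)/2]^{1/2}$ if they are CP-tagged
at the $\psi(3770)$. No hadronic amplitude can produce the percent-level effect of \cite{BP} from
mixing in these samples. Flavour tags, C even pairs and time ordering do permit an amplification, but
their statistical significance remains bounded by Eq.~(\ref{sig}).

These results make the null tests in $D\to h^+h^-l^+l^-$ quantitative. With present mixing data, a
time-integrated, flavour-summed asymmetry above $1.4\times10^{-4}$ would establish direct CP
violation.

\begin{thebibliography}{99}

\bibitem{SW} L. M. Sehgal and M. Wanninger, Phys. Rev. {\bf D 46} (1992) 1035; Erratum, {\it ibid.} 5209.

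\bibitem{BP} I. I. Bigi and A. Paul, {\it On CP Asymmetries in Two-, Three- and Four-Body $D$ Decays}.
[arXiv:1110.2862].

\bibitem{CCD} L. Cappiello, O. Cat\`a and G. D'Ambrosio, {\it Standard Model prediction and new physics
tests for $D^0\to h_1^+h_2^-\ell^+\ell^-$}. [arXiv:1209.4235].

\bibitem{dBH} S. de Boer and G. Hiller, {\it Null tests from angular distributions in
$D\to P_1P_2l^+l^-$, $l=e,\mu$ decays on and off peak}. [arXiv:1805.08516].

\bibitem{LHCbang} LHCb Collaboration, {\it Angular analysis of $D^0\to\pi^+\pi^-\mu^+\mu^-$ and
$D^0\to K^+K^-\mu^+\mu^-$ decays and search for CP violation}. [arXiv:2111.03327].

\bibitem{Charles} J. Charles {\it et al.}, {\it Extracting CP violation and strong phase in $D$ decays
by using quantum correlations}. [arXiv:0912.0899].

\bibitem{Xing} Z.-z. Xing, {\it $D^0-\bar D^0$ Mixing and CP Violation in Neutral $D$-meson Decays}.
[arXiv:hep-ph/9606422].

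\bibitem{FD} R. Fleischer and I. Dunietz, Phys. Rev. {\bf D 55} (1997) 259.

\bibitem{GR} M. Gronau and J. L. Rosner, {\it Triple product asymmetries in $K$, $D_{(s)}$ and
$B_{(s)}$ decays}. [arXiv:1107.1232].

\bibitem{DGV} S. Descotes-Genon and J. Virto, {\it Time dependence in $B\to V\ell\ell$ decays}.
[arXiv:1502.05509].

\bibitem{KS} A. L. Kagan and L. Silvestrini, {\it Dispersive and Absorptive CP Violation in
$D^0-\bar D^0$ Mixing}. [arXiv:2001.07207].

\bibitem{Birkhoff} G. Birkhoff, {\it Extensions of Jentzsch's theorem}. Trans. Amer. Math. Soc.
{\bf 85} (1957) 219.

\bibitem{RKW} D. Reeb, M. J. Kastoryano and M. M. Wolf, {\it Hilbert's projective metric in quantum
information theory}. [arXiv:1102.5170].

\bibitem{Low} F. E. Low, Phys. Rev. {\bf 110} (1958) 974.

\bibitem{LHCb26} LHCb Collaboration, {\it Progress in measurements of the CKM angle $\gamma$ and charm
mixing at LHCb}. [arXiv:2611.26449].

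\end{thebibliography}
\end{document}
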